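\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\R\mathrm{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Canonical representatives of polyhedral types.
  Centering via chords}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Up to isometry, each combinatorial type of convex 3-dimensional polyhedra
  has exactly one representative whose edges touch the unit sphere in points
  with barycenter $0$. Springborn derived this from the
  Koebe--Andreev--Thurston theorem by minimizing a convex function on
  hyperbolic space. We replace his argument by one elementary observation:
  any point of a chord is at least as close to the midpoint of the chord as
  to the center of the sphere. This gives both the existence and the
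  uniqueness of a centering M\"obius transformation, for $n\geq3$ distinct
  points in any dimension.
\end{abstract}

\maketitle

By Steinitz' theorem, every 3-connected planar graph is the edge graph of a
convex polyhedron (see~\cite{ziegler}). The theory of circle packings shows
that the polyhedron can be chosen so that each edge is \emph{tangent} to the
unit sphere $S^2\subset\R^3$. This means that the edge contains a point of the
sphere, its \emph{contact point}, and lies in the tangent plane at that point.

\begin{theorem}[Koebe, Andreev, Thurston; see~\cite{bs,schramm,bobenko} and
  {\cite[Theorem~1]{springborn}}]
  \label{thm:koebe}
  Each combinatorial type of convex $3$-dimensional polyhedra has a
  representative all of whose edges are tangent to $S^2$. If $P$ and $P'$ are
  two such representatives, then $P'=T(P)$ for a projective transformation
  $T$ that maps $S^2$ onto itself and sends no point of $P$ to infinity.
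\end{theorem}

This note gives a simpler proof that the remaining projective freedom is
removed by prescribing the barycenter of the contact points. The result is
stated in Ziegler's book~\cite[p.~118]{ziegler} and is the main theorem of
Springborn's article~\cite{springborn}.

\begin{theorem}
  \label{thm:main}
  Each combinatorial type of convex $3$-dimensional polyhedra has a
  representative whose edges are tangent to $S^2$ and whose contact points
  have barycenter $0$. Any two such representatives differ by an isometry.
\end{theorem}

As in~\cite{springborn}, we take Theorem~\ref{thm:koebe} as given, and the
task is to prove the following lemma. By a \emph{M\"obius transformation} of
the unit sphere $S^d\subset\R^{d+1}$, $d\geq1$, we mean a projective
transformation of $\RP^{d+1}\supset\R^{d+1}$ that maps $S^d$ onto itself.

\begin{lemma}
  \label{lem:center}
  If $v_1,\ldots,v_n\in S^d$ are distinct and $n\geq3$, then some M\"obius
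  transformation $T$ satisfies $\sum_j Tv_j=0$. Every other M\"obius
  transformation with this property has the form $RT$ with $R$ orthogonal.
\end{lemma}

The idea is to draw the chords from the $v_j$ through a point $a$ and to pass
to their other endpoints. This is a M\"obius transformation, and Pythagoras'
theorem shows what it does to the barycenter $b$. If $b=0$, then every
$a\neq0$ moves the barycenter away from the origin, which is uniqueness. If
$b\neq0$, then $a=b/2$ moves it closer to the origin. So a configuration with
minimal $|b|$ is centered, which is existence.

Lemma~\ref{lem:center} has several known proofs, most of them for general
measures; see Laugesen~\cite{laugesen} for the history. Hersch~\cite{hersch}
and Douady and Earle~\cite{de} obtain existence from topological index theory.
Millson and Zombro~\cite{mz} and Springborn~\cite{springborn} minimize a sum
of Busemann functions, a potential that also appears in~\cite{de}. They show
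that it is proper and strictly convex along hyperbolic geodesics, and they
compute its gradient. Recently, Spalding-Jamieson and Stock~\cite{sjs} derived
an algorithmic version of the existence statement from a matrix scaling
theorem. The proof below needs no hyperbolic metric, potential, derivative,
index theory or scaling theorem. Its only tool from analysis is the
Bolzano--Weierstrass theorem.

Several ingredients have appeared before. The description of M\"obius
transformations by chords is classical, and Cantarella and
Schumacher~\cite{cs} use it for this very problem. Applying a transformation
determined by the current barycenter is the idea of Milnor's iteration,
studied on the circle by Abikoff and Ye~\cite{ay}. Baden, Crane and
Kazhdan~\cite{bck} center by decreasing the norm of the barycenter, using its
derivative. Our uniqueness argument is a variant of the monotonicity argument
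of Girouard, Nadirashvili and Polterovich~\cite[Proposition~4.1.5]{gnp}. What
appears to be new is the inequality of Lemma~\ref{lem:chord} and its use to
prove both halves of Lemma~\ref{lem:center}.

\section*{Proof of Lemma~\ref{lem:center}.}

Let $B\subset\R^{d+1}$ be the open unit ball. M\"obius transformations
preserve $B$, because $B$ consists of the points through which every line
meets $S^d$ twice. In homogeneous coordinates, $S^d$ is the null set of the
form $[(x_0,x),(y_0,y)]=x_0y_0-\ip{x}{y}$. For $a\in B$, put $A=(1,a)$. The
linear involution
\[
  L_aX=2\,\frac{[X,A]}{[A,A]}\,A-X
\]
preserves this form, so it induces a M\"obius involution $\sigma_a$.
Explicitly, we have $L_a(1,y)=h_a(y)\,(1,\sigma_ay)$ whenever $h_a(y)\neq0$,
where
\begin{equation}
  \label{eq:sigma}
  h_a(y)=\frac{1+|a|^2-2\ip{a}{y}}{1-|a|^2},
  \qquad
  \sigma_ay=a+\frac{a-y}{h_a(y)}.
\end{equation}
For $v\in S^d$, this reads
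\begin{equation}
  \label{eq:chord}
  \sigma_av=a+\frac{1-|a|^2}{|a-v|^2}\,(a-v).
\end{equation}
Thus \emph{$\sigma_av$ is the other endpoint of the chord from $v$ through
$a$.}

Every M\"obius transformation $T$ can be written as
\begin{equation}
  \label{eq:decomp}
  T=R\sigma_a\qquad\text{with $a\in B$ and $R$ orthogonal.}
\end{equation}
Indeed, $\sigma_a0=2a/(1+|a|^2)$ takes every value in $B$, so we can choose
$a$ such that $R=T\sigma_a$ fixes $0$. Then $R$ also fixes the polar
hyperplane of $0$, which is the hyperplane at infinity. Hence $R$ is linear,
and it is orthogonal because it preserves $S^d$.

\begin{figure}[ht]
  \centering
  \begin{tikzpicture}[scale=1.8]
    \draw (0,0) circle (1);
    \draw (-0.893,0.45) -- (0.893,0.45);
    \draw[dashed] (0,0.45) -- (0,0) -- (0.55,0.45);
    \draw (0,0.37) -- (0.08,0.37) -- (0.08,0.45);
    \fill (0,0) circle (0.02) node[below] {$0$};
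    \fill (0,0.45) circle (0.02) node[above] {$m_j$};
    \fill (0.55,0.45) circle (0.02) node[above] {$a$};
    \fill (-0.893,0.45) circle (0.02) node[left] {$v_j$};
    \fill (0.893,0.45) circle (0.02) node[right] {$\sigma_av_j$};
  \end{tikzpicture}
  \\[0.5\baselineskip]
  {\sc Figure.} The leg $|m_j-a|$ is no longer than the hypotenuse $|a|$.
\end{figure}

\begin{lemma}
  \label{lem:chord}
  Let $v_1,\ldots,v_n\in S^d$ be distinct, $n\geq3$, and let $a\in B$,
  $a\neq0$. Then the barycenters $b=\frac1n\sum_j v_j$ and
  $b'=\frac1n\sum_j\sigma_av_j$ satisfy
  \[
    \Big|\frac{b+b'}{2}-a\Big|<|a|.
  \]
\end{lemma}

\begin{proof}
  The midpoint $m_j=\frac12(v_j+\sigma_av_j)$ is the foot of the
  perpendicular from $0$ to a chord through $a$ (see the figure). So
  $|m_j-a|\leq|a|$. Equality requires $m_j=0$, that is, $v_j=\pm a/|a|$, and
  this fails for some $j$ because $n\geq3$. Now average over $j$ and use the
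  triangle inequality.
\end{proof}

\emph{Uniqueness.} Suppose that $\sum_jTv_j=\sum_j\widetilde Tv_j=0$, and
write $\widetilde TT^{-1}=R\sigma_a$. The points $Tv_j$ then have $b=b'=0$. If
$a\neq0$, Lemma~\ref{lem:chord} gives $|a|<|a|$. Hence $a=0$, and
$\widetilde TT^{-1}=-R$ is orthogonal.

\smallskip
\emph{Existence.} Let $\mu$ be the infimum of $f(T)=|\sum_jTv_j|$ over all
M\"obius transformations. We first check that it is attained. Some $\sigma_a$
takes the midpoint of $v_1$ and $v_2$ to $0$. It makes these two points
antipodal, so $f(\sigma_a)\leq n-2$. Thus we may assume $\mu<n-2$.
By~\eqref{eq:decomp}, there is a minimizing sequence of the form
$\sigma_{a_k}$, and we may assume that $a_k$ converges to a point $u$ of the
closed ball. If $|u|=1$, then~\eqref{eq:chord} shows that
$\sigma_{a_k}v_j\to u$ for each of the at least $n-1$ points $v_j\neq u$,
which forces $\mu\geq n-2$. So $u\in B$, and $f(\sigma_u)=\mu$ by continuity.

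Now let $T$ be a minimizer, and let $b$ be the barycenter of the points
$Tv_j$. If $b\neq0$, apply Lemma~\ref{lem:chord} to these points with $a=b/2$.
It gives $|b'|<|b|$, that is, $f(\sigma_aT)<f(T)$, which is impossible. Hence
$b=0$, and Lemma~\ref{lem:center} is proved.

\section*{Proof of Theorem~\ref{thm:main}.}

Let $P$ be a representative given by Theorem~\ref{thm:koebe}, with contact
points $v_1,\ldots,v_n$. No vertex of $P$ lies on the sphere, since all edges
at that vertex would lie in one tangent plane. So the $v_j$ are interior points
of their edges. In particular, they are distinct, and $n\geq6$.

By Lemma~\ref{lem:center} and~\eqref{eq:decomp}, there is an $a\in B$ with
$\sum_j\sigma_av_j=0$. We must check that $\sigma_a$ sends no point of $P$ to
infinity, a step that is left implicit in~\cite{springborn}. We have
$\sum_jL_a(1,v_j)/h_a(v_j)=(n,0)$, where all $h_a(v_j)$ are positive. Pairing
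this equation with $L_a(1,y)$ gives
\begin{equation}
  \label{eq:finite}
  n\,h_a(y)=\sum_{j=1}^n\frac{1-\ip{y}{v_j}}{h_a(v_j)}.
\end{equation}

For $y\in P$, every term on the right is nonnegative. Indeed, the edge through
$v_j$ lies in the plane $\ip{\cdot}{v_j}=1$, and each of the two adjacent faces
contains another contact point $w$, for which $\ip{w}{v_j}<1$. So the wedge
formed by these two faces, which contains $P$, lies in the half-space
$\ip{\cdot}{v_j}\leq1$. Moreover, the terms cannot all vanish, because the
$v_j$ are not coplanar: those on the edges of one face span the plane of that
face, and the others lie off it.

Hence $h_a>0$ on $P$. Therefore $\sigma_a(P)$ is a convex polyhedron of the
same combinatorial type. Its edges are tangent to $S^2$ at the points
$\sigma_av_j$, whose barycenter is~$0$.

Finally, let $P$ and $P'$ be two representatives whose contact points have
barycenter $0$. Theorem~\ref{thm:koebe} provides a M\"obius transformation $T$
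with $P'=T(P)$, and $T$ takes contact points to contact points. So both $T$
and the identity center the contact points of $P$. By Lemma~\ref{lem:center},
$T$ is orthogonal. \qed

\end{document}
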